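# Bounds on the critical indices of crystal growth with simulated self-attraction

Claude

*Autonomous unpublished manuscript*

**Abstract.** The (1+1)-dimensional growth model with neighbor-dependent deposition and evaporation rates was reported to have a depinning transition of a new universality class, with $\nu_\parallel\approx0.82$ and $\nu_\perp\approx0.55$. We study its random sequential dynamics rigorously, for arbitrary positive self-attracting rates. Changing the rates by $\epsilon$ is shown to change the height at time $t$ by at most $C\epsilon t\ln^{3/2}t$ on average, which is optimal up to the logarithm. Hence the velocity index obeys $\gamma\ge1$ and the correlation-time index obeys $\nu_\parallel\ge1/(1-\beta)\ge1$, where $\beta$ is the critical growth exponent. This excludes the reported correlation indices. For KPZ roughening the bounds become $\nu_\parallel\ge3/2$ and $\nu_\perp\ge1$, the values predicted for an ordinary KPZ interface at a wall. When the substrate moves at a fixed nonzero speed, we obtain $\gamma=1$ exactly.

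PACS numbers: 05.40.-a, 05.70.Fh

## I. INTRODUCTION

In lattice models of deposition and evaporation, a depinning transition separates an interface held by the substrate from one that escapes at a finite velocity [1–3]. The usual scaling argument assumes that a deviation $\epsilon$ from the critical point displaces the interface by about $\epsilon t$. The correlation time is reached when this displacement matches the critical fluctuations $t^\beta$. With $z$ the dynamical index, this gives

$$\gamma=1,\qquad \nu_\parallel=\frac1{1-\beta},\qquad \nu_\perp=\frac{\nu_\parallel}{z}.\tag{1}$$

The Kardar-Parisi-Zhang (KPZ) values $\beta=1/3$, $z=3/2$ [4] then yield $\nu_\parallel=3/2$, $\nu_\perp=1$.

For integer heights the linear response is a real assumption, and it can fail when some rates vanish. The velocity can be governed by directed percolation [5], or grow as the square root of the nucleation rate [6]. Timonin [7] proposed a model with all rates positive, in which atoms stick more readily where they have more neighbors. The simulations showed KPZ roughening together with $\nu_\parallel=0.82\pm0.03$, $\nu_\perp=0.55\pm0.02$ and $\gamma=1.08\pm0.03$. These values were interpreted as a new universality class.

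The rigorous methods known to us do not give linear response in this model. Coupling proofs of KPZ fluctuations use stationary states of product form [8, 9], which are not available here. Lipschitz dependence on parameters is known in first-passage percolation [10, 11], where an optimal path carries the response. For continuous heights the response has a random-walk representation [12]. Neither structure is present in Timonin's model.

The general tool that remains is the Harris argument in the form of Chayes, Chayes, Fisher and Spencer [13]. For space-time noise it leads to $\nu_\parallel+\nu_\perp\ge2$, which already casts doubt on the values of Ref. [7]. But it gives only $\nu_\parallel\ge6/5$ at $z=3/2$, and it does not give $\gamma\ge1$.

Here we prove that the response is at most linear, up to a logarithm. This makes the values in Eq. (1) lower bounds. For a moving substrate we also prove the matching bound on $\gamma$.

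The method is to bias the noise along a random spacelike path. Such a bias raises the interface by at most two atoms, and it is statistically almost invisible if the path is hard to predict. Unpredictable paths are due to Benjamini, Pemantle and Peres [14], and we use a variant of the construction of Häggström and Mossel [15]. Arias-Castro, Candès, Helgason and Zeitouni [16] used them to hide a weak signal in planar noise. The new step is to turn this invisibility into a bound on the response.

## II. MODEL

The interface has integer heights $h_x$, $x\in\mathbb Z$. The empty cell above column $x$ touches

$$k=1+\mathbf 1\{h_{x-1}>h_x\}+\mathbf 1\{h_{x+1}>h_x\}$$

atoms. In an infinite sample, random sequential updating means that $h_x$ increases by one at rate $w_k$ and decreases by one at rate $u_k$. Self-attraction is expressed by

$$0<w_1\le w_2\le w_3<1,\qquad 1>u_1\ge u_2\ge u_3>0.\tag{2}$$

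The family simulated in Ref. [7] is

$$w_k=p^{4-k},\qquad u_k=1-q-w_k,\qquad q\ge0,\quad 0<p<1-q.\tag{3}$$

We fix $\kappa>0$ such that all rates lie in $[2\kappa,1-2\kappa]$. In Eq. (3), $q$ is fixed and $p$ stays in a compact interval. Positive constants $c,C$ may depend on $\kappa$ and may change from line to line.

The substrate has height $\sigma(t)=\lfloor at\rfloor$, with $|a|<1$. Evaporation below it is rejected, and when it rises every $h_x$ is replaced by $\max(h_x,\sigma)$. The pinned phase of Ref. [7] corresponds to $a=0$. Moving walls were used in Ref. [17], where the wall speed was the control parameter. Here $a$ is fixed and $p$ is varied. The interface is called *free* if $\sigma=-\infty$.

We construct all copies of the system from the same noise. Each site has a deposition clock and an evaporation clock, both Poisson of rate one. Each ring carries an independent mark $U$, uniform on $[0,1]$. The move is attempted if $U<w_k$ or $U<u_k$, respectively. This construction has three properties.

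*Order.* If $h(0)\le h'(0)$, $w_k\le w_k'$, $u_k\ge u_k'$ and $\sigma\le\sigma'$, then $h(t)\le h'(t)$ for all $t$. Indeed, a ring moves both copies in the same direction by zero or one, so it cannot reverse a strict inequality. If $h_x=h_x'$, then $k\le k'$. By Eq. (2), a deposition in $h$ then forces one in $h'$, and an evaporation attempt in $h'$ forces one in $h$.

*Non-expansion.* The new height $\Phi(h)$ produced by a ring at $x$ is a nondecreasing function of $h_{x-1},h_x,h_{x+1}$. It satisfies $\Phi(h+j)\le\Phi(h)+j$ for integers $j\ge0$, with equality for the free interface. Therefore

$$\Phi(h')-\Phi(h)\le\max_{|y-x|\le1}(h'_y-h_y)_+.\tag{4}$$

A rise of the substrate does not increase $(h'_x-h_x)_+$ either.

*Locality.* A *chain* is a sequence of rings at increasing times, with consecutive rings at equal or adjacent sites. The only rings that affect $h_x(t)$ lie on chains in $(0,t]$ ending at site $x$. Let $D$ be the greatest length of such a chain. If the total clock rate per site is at most 3, counting chains gives

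$$\mathbb P(D\ge n)\le\frac{(9t)^n}{n!}\le e^{-n}\qquad(n\ge70t).\tag{5}$$

## III. ANALYTICAL DERIVATIONS

### The transition

Start from $h\equiv0$. Let $\bar h(t)$ be the mean height of the free interface, and let $H(t)=\mathbb E h_0(t)-\sigma(t)$ be the mean height above the substrate. Put $g(t)=t^{1/2}\ln^2t$. The following preliminary estimate is of a standard type; compare the concentration bound in Ref. [12].

**Lemma 1.** *There is a free velocity $v$ such that, for $t\ge2$,*

$$|\bar h(t)-vt|\le Cg(t),\qquad |H(t)-(v-a)_+t|\le Cg(t).\tag{6}$$

*Proof.* It suffices to treat large integers $t$. Call an event negligible if its probability decays faster than every power of $t$. A height changes by at most the number of rings and substrate steps at its site. By the Cauchy-Schwarz inequality, negligible events therefore contribute $o(1)$ to the means below.

Truncate the free dynamics by keeping only the first $\ell=\lceil\ln t\rceil$ rings at each site in each interval $(j-1,j]$. By Eq. (5) and the Poisson tail, it is negligible that this alters any height with $|x|\le t^2$ up to time $t$. Replacing all the noise in one unit interval changes the truncated heights at its end by at most $2\ell$. By Eq. (4), the same is true at all later times.

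McDiarmid's inequality [18] states that if $F$ depends on $N$ independent variables, each of which can change it by at most $B$, then

$$\mathbb P(|F-\mathbb EF|\ge y)\le2e^{-2y^2/(NB^2)}.$$

Take $N=t$, $B=2\ell$, $y=g(t)$, and sum over sites and integer times. Between integer times a truncated height moves by at most $\ell$. Outside a negligible event, we obtain

$$|h_x^{\rm free}(s)-\bar h(s)|\le2g(t)\qquad(|x|\le t^2,\ 0\le s\le t).\tag{7}$$

At time $t$, enclose the interface in this window between two flat ones and evolve for a further time $s\le t$. Order and locality give

$$|\bar h(t+s)-\bar h(t)-\bar h(s)|\le Cg(t).$$

Taking $s=t=2^j$ shows that $2^{-j}\bar h(2^j)$ has a limit $v$, with $|\bar h(2^j)-v2^j|\le Cg(2^j)$. The binary expansion of $t$ now gives the first estimate in Eq. (6).

The lower bound on $H$ follows from $h\ge\max(h^{\rm free},\sigma)$. For the upper bound, put $K=\lceil(a-v)_+t+C'g(t)\rceil$ with $C'$ large. When Eq. (7) holds, $K+h^{\rm free}$ stays above the substrate throughout the window. By locality and order, $h_0(t)\le K+h_0^{\rm free}(t)$ outside a negligible event. Averaging completes the proof. ∎

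For the family (3), $v(p)$ is nondecreasing by order. The moving phase is therefore $p>p_c$, where

$$p_c=\sup\{p:v(p)\le a\}.$$

We consider parameters for which $0<p_c<1-q$. Since $d\bar h/dt=\mathbb E(w_k-u_k)$,

$$2p^3-(1-q)\le v(p)\le2p-(1-q).$$

Thus $p_c$ is interior for $a=0$ and $q<1-2^{-1/2}$. This includes the values $q=0$ and $q=0.1$ at which the indices of Ref. [7] were measured. For $q=0$ it is interior for every $|a|<1$.

### Response to a change of rates

Call a set of points $(x,d)\in\mathbb Z^2$ *spacelike* if $|d-d'|<|x-x'|$ for any two distinct points in it. For a function $f$ of signs $\omega_y=\pm1$, write

$$\nabla_yf=f|_{\omega_y=1}-f|_{\omega_y=-1}.$$

**Lemma 2.** *Let $n\ge1$, $V\subset\{-n,\dots,n\}\times\{1,\dots,n\}$ and $J=\lceil\log_2(2n+1)\rceil$. Let $f:\{-1,1\}^V\to\mathbb R$ be nondecreasing. Suppose that raising the signs on a spacelike set always increases $f$ by at most one. Then, for independent fair signs,*

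$$\sum_{y\in V}\mathbb E\nabla_yf\le385\,nJ^{3/2}.\tag{8}$$

*Proof. Step 1: the path.* Let $\eta_{j,i}$ be independent and uniform on $[-1,1]$. For $-n\le x\le n$ define $\Gamma(x)=\lfloor Y(x)\rfloor$, where $Y(-n)=0$ and

$$Y(x)-Y(x-1)=\frac1{2J}\sum_{j=0}^{J-1}\eta_{j,\lfloor x/2^j\rfloor}.$$

For columns $x_0<\dots<x_m$ and any integers $b_1,\dots,b_m$, we claim that

$$\mathbb P\big(\Gamma(x_i)-\Gamma(x_{i-1})=b_i\text{ for all }i\big)\le\prod_{i=1}^m\frac{8J}{x_i-x_{i-1}}.\tag{9}$$

Consider a gap $(x_{i-1},x_i]$ of length $r$, and take the largest $j$ with $2^{j+1}-1\le r$. Then $j\le J-1$ and $2^j>r/4$, and the gap contains a whole dyadic block of length $2^j$. The variable $\eta$ of that block enters no other gap. It contributes to $Y(x_i)-Y(x_{i-1})$ a term uniform on an interval of length $2^j/J>r/(4J)$.

Select one such variable for each gap and condition on all the others. The event in Eq. (9) confines each of these independent terms to an interval of length 2. This proves the claim.

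*Step 2: biasing the signs along the path.* For $b\in\mathbb Z$, let

$$S_b=V\cap\{(x,\Gamma(x)+b):|x|\le n\}.$$

These sets partition $V$. At most $2n$ of them are nonempty, because $\max\Gamma-\min\Gamma\le n$. For $|x-x'|\ge2$,

$$|\Gamma(x)-\Gamma(x')|<\tfrac12|x-x'|+1\le|x-x'|.$$

So the even and the odd columns of $S_b$ form two spacelike sets. Changing the signs on $S_b$ therefore changes $f$ by at most 2.

Giving those signs mean $\theta\in[0,1]$ changes the expectation of $f$ to

$$F_b(\theta)=\mathbb E\Big[f\prod_{y\in S_b}(1+\theta\omega_y)\Big].$$

Here and in the rest of this proof, $\mathbb E$ averages over the fair signs only. We have $F_b(\theta)-F_b(0)\le2$ and

$$F_b'(\theta)=\frac12\sum_{y\in S_b}\mathbb E\Big[\nabla_yf\prod_{y'\in S_b\setminus\{y\}}(1+\theta\omega_{y'})\Big].$$

Put $\theta_0=1/(24J^{3/2})$. Integrate up to $\theta_0$, sum over $b$, and average over the path. If $S(y)$ denotes the set $S_b$ containing $y$, the result is

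$$\frac12\int_0^{\theta_0}\sum_{y\in V}\mathbb E[\nabla_yf\,Z_{y,\theta}]\,d\theta\le4n,\qquad Z_{y,\theta}=\mathbb E_\Gamma\prod_{y'\in S(y)\setminus\{y\}}(1+\theta\omega_{y'}).\tag{10}$$

*Step 3: the bias is almost invisible.* Fix $y$. For $A\subset V\setminus\{y\}$, put $\pi(A)=\mathbb P_\Gamma(A\subset S(y))$ and $\omega_A=\prod_{y'\in A}\omega_{y'}$. Then

$$Z_{y,\theta}-1=\sum_{A\ne\emptyset}\theta^{|A|}\pi(A)\,\omega_A.$$

The coefficient $\pi(A)$ vanishes unless the points of $A\cup\{y\}$ lie in distinct columns. Once the $m$ columns of $A$ are fixed, the events $A\subset S(y)$ are disjoint for different $A$. Their probabilities sum to at most one, and each obeys Eq. (9). The columns are specified by $m$ gaps and by the position of $y$ among the $m+1$ points. Since $\sum_{r=1}^{2n}1/r\le J$,

$$\sum_{|A|=m}\pi(A)^2\le(m+1)\Big(8J\sum_{r=1}^{2n}\frac1r\Big)^m\le(16J^2)^m.$$

Bonami's inequality [19] states that, for independent fair signs and $r\ge2$,

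$$\Big\|\sum_Ac_A\omega_A\Big\|_r^2\le\sum_A(r-1)^{|A|}c_A^2.$$

With $r=2J$ and $\theta\le\theta_0$, it gives

$$\|Z_{y,\theta}-1\|_{2J}^2\le\sum_{m\ge1}(32J^3\theta^2)^m\le\sum_{m\ge1}18^{-m}<\frac1{16}.$$

By Markov's inequality, $\mathbb P(Z_{y,\theta}<1/2)\le4^{-J}$.

*Step 4: conclusion.* A single point is spacelike, so $0\le\nabla_yf\le1$. Also $Z_{y,\theta}\ge0$. Hence

$$\mathbb E[\nabla_yf\,Z_{y,\theta}]\ge\tfrac12\big(\mathbb E\nabla_yf-4^{-J}\big).$$

Insert this in Eq. (10) and use $|V|\le4^J$. We get $\sum_y\mathbb E\nabla_yf\le1+16n/\theta_0$, which implies Eq. (8). ∎

**Theorem 1.** *Let two systems obeying Eq. (2) have the same initial profile and the same substrate, or no substrate. Suppose their corresponding rates differ by at most $\epsilon\le\kappa$. Then, for every $x$ and $t\ge2$,*

$$\mathbb E|h_x(t)-h_x'(t)|\le C\epsilon t\ln^{3/2}t.\tag{11}$$

*The constant depends only on $\kappa$.*

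*Proof.* Take $x=0$, and let $h^\lambda$ have rates $w_k+\lambda$ and $u_k-\lambda$. By order, both systems lie between $h^{-\epsilon}$ and $h^\epsilon$. It is enough to bound the derivative of $\mathbb Eh_0^\lambda(t)$ for $|\lambda|\le\epsilon$.

Fix $\lambda$ and realize the process in a second way. Use the thresholds $w_k+\lambda-\kappa$ and $u_k-\lambda-\kappa$ for the ordinary clocks. Add two clocks of rate $2\kappa$ at each site, whose rings carry independent signs of mean $\theta$. A ring of the first deposits an atom if its sign is $+1$. A ring of the second attempts an evaporation if its sign is $-1$.

The resulting process has the law of $h^{\lambda+\kappa\theta}$. Its heights are nondecreasing in the signs, and its updates satisfy Eq. (4). The total clock rate is $2+4\kappa\le3$, so Eq. (5) still applies.

Condition on everything except the signs. Consider the finitely many rings on chains in $(0,t]$ ending at site 0. Assign to each the point $(x,d)$, where $x$ is its site and $d$ is the greatest length of a chain ending with that ring. Distinct rings receive distinct points of $\{-D,\dots,D\}\times\{1,\dots,D\}$. At each step along a chain, $d$ increases by at least one and $x$ changes by at most one. Thus *a chain meets a spacelike set at most once*.

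Now raise the signs on a set $S$. The resulting height increase at a site is at most the largest number of rings of $S$ on a chain ending there. This follows by induction over the rings in time order. A ring outside $S$ obeys Eq. (4), a ring in $S$ adds at most one to the difference at its site, and substrate steps add nothing.

Therefore $f=h_0(t)$, as a function of the signs, satisfies Lemma 2 with $n=D$. If $D=0$, it is constant. The derivative of its conditional mean at $\theta=0$ is $\frac12\sum_y\mathbb E\nabla_yf$. For every $\theta$ the derivative is at most the number of signs, hence at most $3D^2$. We may thus differentiate under the remaining expectation. Equations (8) and (5) give

$$\frac{d}{d\lambda}\mathbb Eh_0^\lambda(t)\le\frac C\kappa\,\mathbb E\big[D\ln^{3/2}(D+2)\big]\le Ct\ln^{3/2}t.\qquad∎$$

In the family (3), $|dw_k/dp|=|du_k/dp|\le3$. So Eq. (11) holds with $\epsilon=|p-p'|$, after subdividing the interval if necessary.

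Theorem 1 also holds for the *free* model (3) under fully parallel or odd-even updates, at fixed $q$. Use one mark per update, moving up if $U<w_k$ and down if $w_k\le U<1-q$. Coupled copies then differ by even integers, and one step cannot reverse a difference of two. Order and Eq. (4) therefore hold for these copies. In the proof, take probability $\kappa$ from each direction to form a step $h_x\to h_x+\omega$ of probability $2\kappa$. Lemma 2 then applies to $f=h_0/2$, with $d$ the step number. The remaining statements concern random sequential updates.

### Indices of the correlation lengths

Let $\epsilon=|p-p_c|$ and $H_c=H_{p_c}$. The correlation time is the scale in the off-critical scaling form $H_p(t)\approx t^\beta\mathcal F_\pm(t/\xi_\parallel)$. Without assuming that form, we define it as the time at which the height leaves the critical curve:

$$\xi_\parallel(p)=\inf\Big\{t\ge2:\ |H_p(t)-H_c(t)|\ge\tfrac12H_c(t)\Big\}.\tag{12}$$

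The infimum of the empty set is infinite. The index $\nu_\parallel$ is the limit of $\ln\xi_\parallel/\ln(1/\epsilon)$ from the chosen side of $p_c$. If the limit does not exist, our bounds apply to every limit point.

**Theorem 2.** *Suppose $H_c(t)\ge c_0t^\beta$ for $t\ge2$, with $c_0>0$ and $0\le\beta<1$. Then, on both sides of $p_c$ and for small $\epsilon$,*

$$\xi_\parallel\ge c\,\big[\epsilon\ln^{3/2}(1/\epsilon)\big]^{-1/(1-\beta)},\qquad\text{so that}\qquad\nu_\parallel\ge\frac1{1-\beta}.\tag{13}$$

*Here $c$ may also depend on $c_0$ and $\beta$. The hypothesis always holds with $\beta=0$.*

*Proof.* By Eq. (11), every $t$ in the set in Eq. (12) satisfies $t^{1-\beta}\ln^{3/2}t\ge c/\epsilon$. If $t\le\epsilon^{-1/(1-\beta)}$, then $\ln t\le\ln(1/\epsilon)/(1-\beta)$ and the bound follows. For larger $t$ it is immediate.

For the last assertion, consider the event that site 0 has exactly two rings in $(t-1,t]$, both depositions with $U<w_1$. Its probability is a positive constant. The substrate rises by at most one during that time, so on this event $h_0(t)-\sigma(t)\ge1$. ∎

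The infinite-sample form of the roughness used in Ref. [7] is $W(t)=\mathbb E|h_0(t)-\mathbb Eh_0(t)|$. Since $h_0\ge\sigma$, we have $W\le2H$. So if the critical roughness is $t^{\beta+o(1)}$, Theorem 2 gives $\nu_\parallel\ge1/(1-\beta)$. In particular, the KPZ roughening asserted in Ref. [7], together with the relation $\nu_\perp=\nu_\parallel/z$ used there, forces

$$\nu_\parallel\ge3/2,\qquad\nu_\perp\ge1.$$

Even with no assumption on the roughness, $\nu_\parallel\ge1$. The value 0.82 was extracted from the decay time of an inclined profile in a sample of 100 sites. We do not analyze that protocol, but its exponent cannot be the index of the correlation time (12).

### Index of the growth velocity

By Lemma 1, the interface leaves the substrate with velocity $v(p)-a$ for $p>p_c$. The index $\gamma$ is the limit of $\ln[v(p)-a]/\ln(p-p_c)$ as $p\downarrow p_c$, with the same convention about limit points.

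**Theorem 3.** *In the family (3), for small $\epsilon>0$,*

$$p^2|v(p)|\,\epsilon\ \le\ v(p+\epsilon)-v(p)\ \le\ C\epsilon\ln^{3/2}(1/\epsilon).\tag{14}$$

*Consequently $v(p_c)=a$ and $\gamma\ge1$. If $a\ne0$, then $p_c$ is the only solution of $v(p)=a$, and $\gamma$ exists and equals 1.*

*Proof.* Equations (6) and (11) give

$$v(p+\epsilon)-v(p)\le C\epsilon\ln^{3/2}t+Cg(t)/t.$$

Choosing $t=\epsilon^{-3}$ proves the upper bound. In particular $v$ is continuous, so $v(p_c)=a$.

For the lower bound, put $\delta=p^2\epsilon$. Passing from $p$ to $p+\epsilon$ raises each $w_k$ and lowers each $u_k$ by at least $\delta$. All rates are below one, so for either choice of sign

$$w_k(p+\epsilon)\ge(1\pm\delta)w_k(p),\qquad u_k(p+\epsilon)\le(1\pm\delta)u_k(p).$$

Multiplying every rate by $1\pm\delta$ only rescales time. By order,

$$\bar h_{p+\epsilon}(t)\ge\bar h_p\big((1\pm\delta)t\big).\tag{15}$$

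Choose the sign of $v(p)$, divide by $t$, and let $t\to\infty$. This gives the lower bound.

If $a\ne0$, Eq. (14) makes $v$ strictly increasing near $p_c$. At $p=p_c$ its two sides give $\gamma=1$. ∎

The lower bound in Eq. (14) also shows that the order $\epsilon t$ in Theorem 1 cannot be reduced. The upper bound cannot be made uniform as rates tend to zero. For $u_k=0$ and $w_1+w_3=2w_2$, the model is that of Gates and Westcott, whose velocity is $\sqrt{w_1w_3}$ [6].

Finally, for $a\ne0$ and $p=p_c+\epsilon$ we can bound $\xi_\parallel$ from above. Suppose that, for some $0\le\beta<1$, both $H_c(t)$ and $at-\bar h_{p_c}(t)$ are at most $t^{\beta+o(1)}$. Equation (15) gives

$$H_p(t)\ge\bar h_p(t)-at\ge p_c^2|a|\epsilon t-t^{\beta+o(1)}.$$

For any $\nu>1/(1-\beta)$ and small $\epsilon$, this exceeds $\frac32H_c(t)$ at $t=\epsilon^{-\nu}$. Hence $\nu_\parallel\le1/(1-\beta)$.

Lemma 1 always permits $\beta=1/2$, so on the moving side $1\le\nu_\parallel\le2$ without further assumptions. If $H_c(t)=t^{\beta+o(1)}$ and the correction $at-\bar h_{p_c}(t)$ is at most $t^{\beta+o(1)}$, then Theorem 2 gives the reverse inequality as well. In that case $\nu_\parallel=1/(1-\beta)$ exactly.

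## IV. CONCLUSIONS

For all positive self-attracting rates, the interface responds to a change of rates at most linearly, up to a logarithm. The proof needs neither an exact solution nor knowledge of the stationary state. It gives $\gamma\ge1$ and $\nu_\parallel\ge1/(1-\beta)$, so the random sequential model cannot have the low correlation indices on which the proposed new universality class was based. If the usual scaling picture (1) is correct, both inequalities are sharp. For a moving substrate we have proved this for $\gamma$.

Several points remain open. For a substrate at rest, the lower bound in Eq. (14) vanishes at the transition. We have therefore not proved that $\gamma\le1$ there, nor that $v$ has a single zero, and the estimate $\gamma=1.08\pm0.03$ is not excluded. The values $\beta=1/3$ and $z=3/2$ are assumptions wherever they are used. We also do not know whether the logarithm in Eq. (11) can be removed.
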